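\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lett}[3]{\mathsf{let}\;#1=#2\;\mathsf{in}\;#3}
\newcommand{\ite}[3]{\mathsf{if}\;#1\;\mathsf{then}\;#2\;\mathsf{else}\;#3}
\newcommand{\inj}[1]{\mathsf{in}_{#1}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\two}{\mathbf 2}
\newcommand{\B}{\mathsf B}
\newcommand{\yes}{\mathsf{tt}}
\newcommand{\no}{\mathsf{ff}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\app}{\mathsf{apply}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ord}{\operatorname{ord}}

\title{Proof equivalence in intuitionistic logic is coNEXP-complete}
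\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two cut-free proofs of intuitionistic propositional logic are equivalent when they denote the same morphism in every bicartesian closed category. Deciding this amounts to deciding $\beta\eta$-equality of normal terms in the simply typed $\lambda$-calculus with sums and the empty type. The problem is known to be decidable, but no elementary bound has been available. We show that it is coNEXP-complete. The upper bound comes from an argument with polynomials over $\F$, which compresses any model separating two proofs into a test of exponential size. The lower bound holds for a single sequent over implication and disjunction. It follows, with no assumption from complexity theory, that intuitionistic logic has no canonical proof nets that can be computed in polynomial time. The classification extends to proofs with cuts: for each $k\geq1$, equivalence of proofs with cuts of order at most $k$ is co-$k$-NEXP-complete.
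\end{abstract}

\section{Introduction}

Gentzen's calculi for intuitionistic logic give many derivations for what is evidently one argument. The standard account of which derivations are the same goes back to Lambek \cite{Lambek} and Prawitz \cite{Prawitz71}: they are those whose $\lambda$-terms are $\beta\eta$-equal. For conjunction and implication this relation is well under control, since each class contains exactly one long normal natural deduction. Disjunction spoils the picture. A case analysis may be moved across other inferences, repeated, or inserted where it is not needed, and normal forms cease to be unique. Defects of this kind are a familiar motivation for proof nets, which aim to give one representative for each class of proofs.

Heijltjes and Houston \cite{HH} showed that complexity theory can tell whether such representatives are to be had. They proved that equivalence of cut-free proofs in multiplicative linear logic with units is PSPACE-complete, so that canonical nets for it cannot be computed in polynomial time unless $\mathrm P=\mathrm{PSPACE}$. Other linear fragments fare better. Bagnol \cite{Bagnol} placed the multiplicative--additive fragment without units in logarithmic space, and Acclavio, Heijltjes and Hughes \cite{AHH} have given canonical nets for the intuitionistic multiplicative fragment. For intuitionistic logic itself, the complexity of the problem has remained unknown.

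Even its decidability took a long time to establish. Without falsum it is due to Ghani \cite{Ghani}, and further procedures were given by Altenkirch, Dybjer, Hofmann and Scott \cite{ADHS}, by Balat, Di Cosmo and Fiore \cite{BDF}, and by Lindley \cite{Lindley}. Dougherty and Subrahmanyam \cite{DS} proved completeness for set-theoretic models. The full logic was settled by Scherer \cite{Scherer}, who also proved completeness for finite models. As far as we know, none of these procedures comes with an elementary bound, even on cut-free input. The obvious routes do not lead to one. The finite sets that interpret a formula may have non-elementary size, and in the absence of atoms an extensional normal form is a decision tree that tabulates a function on these sets \cite{AU}. For proofs with arbitrary cuts the problem is indeed non-elementary, already without disjunction \cite{Statman,Nguyen}.

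We determine the complexity of the problem. Equivalence of cut-free proofs is coNEXP-complete, however high the order of the formulae involved. It becomes coNP-complete when the nesting of $\lambda$-abstractions is bounded. Cuts of order one come at no extra cost, and each further order adds exactly one exponential. Since coNEXP is known to differ from P, the negative answer for proof nets is unconditional here. It also owes nothing to the units, as implication and disjunction suffice.

The substance of the paper is the upper bound. We look for an interpretation of the hypotheses that tells two proofs apart, and we describe the functions in it by polynomials over $\F$ in observations of their arguments. If these polynomials have low degree, then all but a few of their monomials can be deleted. If there are few monomials, then the proofs can be evaluated quickly. And if evaluation is quick, then each polynomial is used at few points, and can be replaced by one whose degree is logarithmic in their number. Going round this circle lowers the degree until it is polynomial in the size of the proofs. A by-product is an exponential bound in Scherer's finite model property.

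We rely on Scherer's completeness theorem, and on two standard complete problems for the lower bounds. The two facts about polynomials that we use are also standard. The treatment of cuts adapts the usual estimate for cut-elimination, and the use of iterated Church numerals is familiar from Statman's theorem.

\section{LJ}

We work with a sequent calculus LJ for the following formulae, where $X$ ranges over atoms.
\[
A,B,C \;::=\; X \mid \top \mid \bot \mid A\wedge B \mid A\vee B \mid A\to B
\]
A sequent $\Gamma\vdash C$ has a finite set $\Gamma$ of named hypotheses. The rules are in Figure~\ref{fig:LJ}, and we identify a proof with the term that records its inferences. Axioms are atomic. An axiom on a compound formula can be expanded in polynomial time and without cuts, and we leave such expansions implicit. A normal natural deduction, one without detours or permutative conversions, translates in polynomial time to a cut-free proof \cite{Prawitz65}.

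\begin{figure}
\[
\frac{x{:}X\in\Gamma}{\Gamma\vdash x:X}\qquad
\frac{}{\Gamma\vdash\star:\top}\qquad
\frac{x{:}\bot\in\Gamma}{\Gamma\vdash\mathsf{abort}\;x:C}\qquad
\frac{\Gamma\vdash u:A\quad\Gamma,x{:}A\vdash t:C}{\Gamma\vdash\lett xut:C}\;\mathsf{cut}
\]
\[
\frac{\Gamma\vdash t_1:A_1\quad\Gamma\vdash t_2:A_2}{\Gamma\vdash\langle t_1,t_2\rangle:A_1\wedge A_2}\;{\wedge}R\qquad
\frac{x{:}A_1\wedge A_2\in\Gamma\quad\Gamma,y_1{:}A_1,y_2{:}A_2\vdash t:C}{\Gamma\vdash\lett{\langle y_1,y_2\rangle}xt:C}\;{\wedge}L
\]
\[
\frac{\Gamma\vdash t:A_i}{\Gamma\vdash\inj i\,t:A_1\vee A_2}\;{\vee}R\qquad
\frac{x{:}A_1\vee A_2\in\Gamma\quad\Gamma,y{:}A_1\vdash t_1:C\quad\Gamma,y{:}A_2\vdash t_2:C}{\Gamma\vdash\mathsf{case}\;x\;(y.t_1)\;(y.t_2):C}\;{\vee}L
\]
\[
\frac{\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\lambda x.t:A\to B}\;{\to}R\qquad
\frac{x{:}A\to B\in\Gamma\quad\Gamma\vdash u:A\quad\Gamma,y{:}B\vdash t:C}{\Gamma\vdash\lett y{x\,u}t:C}\;{\to}L
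\]
\caption{Inference rules for LJ}
\label{fig:LJ}
\end{figure}

Reading $\mathsf{let}$ as substitution turns a proof into a simply typed $\lambda$-term with products, sums, a unit type and an empty type.

\begin{defi}[LJ proof equivalence]
Two proofs of a sequent are \emph{equivalent}, $t\sim u$, if their $\lambda$-terms are $\beta\eta$-equal, with the general $\eta$-laws for sums and the empty type. \emph{LJ proof equivalence} asks, for two cut-free proofs, whether $t\sim u$.
\end{defi}

We need three measures. The \emph{size} of a proof is its length when written out with all its sequents; it bounds the number of inferences and the size of each formula. The \emph{order} of a formula is $0$ for atoms and units, the maximum of the two orders for $\wedge$ and $\vee$, and
\[
\ord(A\to B)=\max(\ord A+1,\ \ord B).
\]
The order of a cut is that of its cut-formula. The \emph{depth} $h(t)$ of a proof is given by
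\[
h(\lambda x.t)=h(t)+1,\qquad h(\lett xut)=h(u)+h(t),
\]
and for any other rule by the maximum over the premises, or $0$ if there are none. For a cut-free proof it is the nesting depth of abstractions.

We write $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-NEXP is nondeterministic time $\exp_k(n^{O(1)})$, and NEXP is $1$-NEXP. Hardness is under polynomial-time many-one reductions.

\subsection{Bicartesian closed categories}

As for linear logic, equivalence is the relation imposed by the categorical semantics: it is equality in the free bicartesian closed category. It contains the permutations of inferences. Because hypotheses can be reused and discarded, it also merges repeated inferences and removes idle ones.

A \emph{model} $\xi$ assigns a finite set, possibly empty, to each atom. A formula $A$ then denotes a finite set $\sem A$, formed by products, disjoint unions and full function spaces. A proof of $\Gamma\vdash C$ denotes a function from interpretations of the hypotheses to $\sem C$.

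\begin{thm}[Scherer \cite{Scherer}]\label{thm:scherer}
Two proofs are equivalent if and only if they denote the same function in every model.
\end{thm}

Let $\two=\top\vee\top$, with $\mathsf{true}=\inj1\star$ and $\mathsf{false}=\inj2\star$. A proof of $\Gamma\vdash\two$ is \emph{Boolean}. It is \emph{satisfiable} if it denotes $\mathsf{true}$ in some model under some interpretation of $\Gamma$, that is, if it is not equivalent to $\mathsf{false}$.

\begin{lem}\label{lem:boolean}
From proofs $t,u$ of $\Gamma\vdash C$ one can compute in polynomial time a Boolean proof that is satisfiable if and only if $t\not\sim u$. It has the cuts of $t$ and $u$, and the larger of their depths.
\end{lem}

\begin{proof}
Add a hypothesis $f:C\to\two$ and take $\lett b{f\,t}{\lett{b'}{f\,u}{d}}$, where $d$ computes the exclusive or of $b$ and $b'$ by case analysis. It is satisfiable in a model exactly when $t$ and $u$ differ there.
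\end{proof}

\section{Encoding quantifiers}

A cut-free proof cannot name a function that it has built, and so it cannot use one twice. This appears to rule out Boolean quantifiers, since writing out $\varphi(0)\wedge\varphi(1)$ doubles the proof at each nesting. However, a proof can take a quantifier as a hypothesis and check that it is correct. There are only four Boolean functions of one argument on which to try it.

An \emph{oracle formula} is given by the following grammar, where $\uparrow$ is \textsc{nand} and $g$ is a single symbol for a function $\{0,1\}^*\to\{0,1\}$.
\[
\varphi,\psi\;::=\;x\mid 1\mid\varphi\uparrow\psi\mid g(x_1,\dots,x_l)\mid\forall x.\varphi
\]
A closed oracle formula is \emph{satisfiable} if some function $g$ makes it true. This is NEXP-hard already for a block of universal quantifiers followed by a quantifier-free formula with three occurrences of $g$, which is the \emph{oracle-3-satisfiability} problem of Babai, Fortnow and Lund \cite{BFL}. (Negation, conjunction and disjunction are expressed by $\uparrow$ and $1$ at linear cost.)

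Let $\B=X\vee X$. The encoding uses the fixed sequent
\begin{equation}\label{eq:sequent}
\mathit{nil}{:}X,\ \ \mathit{cons}{:}\B\to X\to X,\ \ \mathit{orc}{:}X\to\B,\ \ \mathit{nand}{:}\B\to\B\to\B,\ \ \mathit{all}{:}(\B\to\B)\to\B\ \vdash\ \B.
\end{equation}
Put $\yes=\inj1\mathit{nil}$ and $\no=\inj2\mathit{nil}$. The \emph{truth value} of an element of $\sem\B$ is $1$ for a left injection and $0$ for a right one. A hypothesis applied to arguments abbreviates a series of ${\to}L$ inferences. If $N$ is such a term of formula $\B$, then $\ite Ntu$ is this series followed by a ${\vee}L$ inference whose new hypothesis is not used. We write $\lfloor N\rfloor$ for $\ite N\yes\no$.

\begin{defi}
The translation of oracle formulae is
\begin{gather*}
x^\circ=\lfloor x\rfloor,\qquad 1^\circ=\yes,\qquad
(\varphi\uparrow\psi)^\circ=\lfloor\mathit{nand}\;\varphi^\circ\,\psi^\circ\rfloor,\qquad
(\forall x.\varphi)^\circ=\lfloor\mathit{all}\,(\lambda x.\varphi^\circ)\rfloor,\\
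g(x_1,\dots,x_l)^\circ=\lfloor\mathit{orc}\,(\mathit{cons}\;x_1^\circ\,(\cdots(\mathit{cons}\;x_l^\circ\;\mathit{nil})\cdots))\rfloor.
\end{gather*}
There are eight \emph{guards}, two for each pair $a,b\in\{\yes,\no\}$. They ask that $\mathit{nand}\;a\;b$ has the truth value of $a\uparrow b$, and that $\mathit{all}\,(\lambda x.\,\ite xab)$ has that of $a\wedge b$. The \emph{encoding} $\Pi_\varphi$ tests the guards by eight nested conditionals. It continues with $\varphi^\circ$ if all hold, and with $\no$ otherwise.
\end{defi}

For closed $\varphi$ this is a cut-free proof of \eqref{eq:sequent}, computable in polynomial time. It is also a normal natural deduction.

\begin{lem}\label{lem:oracle}
A closed oracle formula $\varphi$ is satisfiable if and only if $\Pi_\varphi\not\sim\no$.
\end{lem}

\begin{proof}
Fix a model and an interpretation of the hypotheses in which the guards hold. Let $g(b_1,\dots,b_l)$ be the truth value of $\mathit{orc}\,(\mathit{cons}\;b_1\,(\cdots(\mathit{cons}\;b_l\;\mathit{nil})\cdots))$, reading $1,0$ as $\yes,\no$. Every $\psi^\circ$ denotes $\yes$ or $\no$, and depends on a variable $x$ only through its truth value. Hence $\lambda x.\psi^\circ$ denotes one of the four functions on which $\mathit{all}$ has been tested. By induction, $\psi^\circ$ denotes $\yes$ exactly when $\psi$ is true for $g$. So if $\varphi$ is unsatisfiable then $\Pi_\varphi$ always denotes $\no$, and Theorem~\ref{thm:scherer} gives $\Pi_\varphi\sim\no$.

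Conversely, let $g$ satisfy $\varphi$. Interpret $X$ by the bit strings up to the largest arity in $\varphi$, $\mathit{nil}$ by the empty string, and $\mathit{cons}$ by prefixing a truth value, truncating if necessary. Interpret $\mathit{orc}$ by $g$, and $\mathit{nand}$ and $\mathit{all}$ as intended. Then $\Pi_\varphi$ denotes $\yes$.
\end{proof}

\section{Tests}

We turn to the upper bound. A natural certificate for a satisfiable proof would list the calls that it makes to its hypotheses, with their results. Two calls with different results must have different arguments, and if the arguments are functions then the certificate must supply an input on which they differ. Evaluating them there produces new calls, which have to be told apart from all the earlier ones, and so on. It is not apparent that this stops before the finite sets are exhausted.

Our certificates are instead programs for the hypotheses. A program for a function makes a fixed list of observations of its argument, and condenses the results into a short state by means of polynomials. Whatever it computes, it is a function, so no consistency between calls needs to be checked.

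\subsection{Programs and observations}

Fix a model $\xi$ and an integer $r\geq1$. The \emph{states} are the elements of $S=\F^r$. A formula $A$ is \emph{inhabited} if $\sem A\neq\varnothing$; this depends only on which atoms are empty. Polynomials are multilinear over $\F$, and are written as sums of distinct monomials.

\begin{defi}\label{def:programs}
The \emph{programs} $p$ and \emph{observations} $o$ of \emph{degree} $r$ for an inhabited formula $A$ denote maps $\sem p\colon S\to\sem A$ and $\sem o\colon\sem A\to\F$. They are defined by induction on the formula.
\begin{itemize}
\item For an atom $X$, a program is a table $S\to\xi(X)$ and an observation is a table $\xi(X)\to\F$. Each denotes itself.
\item For $\top$, and for $A\to B$ with $A$ uninhabited, there is one program and no observation.
\item For $A_1\wedge A_2$, a program is a pair of programs, denoting $s\mapsto(\sem{p_1}s,\sem{p_2}s)$. An observation $(i,o)$ applies an observation $o$ of $A_i$ to the $i$-th component.
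\item For $A_1\vee A_2$, a program has a program $p_i$ for each inhabited $A_i$, and a table $\tau$ from $S$ to these indices $i$. It denotes $s\mapsto\inj{\tau(s)}(\sem{p_{\tau(s)}}s)$. One observation gives $1$ on left injections and $0$ on right ones. The others are pairs $(i,o)$, giving $\sem oa$ on $\inj i\,a$ and $0$ on the other injection.
\item For $A\to B$ with $A$ inhabited, a program has a \emph{list} $o_1,\dots,o_m$ of observations of $A$, a program $q$ for $B$, and for each state $s$ a \emph{transition} $P_s\colon\F^m\to S$, given by $r$ polynomials of degree at most $r$. At the state $s$ it denotes the function
\[
a\;\mapsto\;\sem q\big(P_s(\sem{o_1}a,\dots,\sem{o_m}a)\big).
\]
An observation is a pair $(p,o)$ of a program for $A$ and an observation of $B$. It denotes $f\mapsto\sem o\big(f(\sem p0)\big)$.
\end{itemize}
\end{defi}

\begin{defi}
A \emph{test} of degree $r$ for a Boolean proof $\Pi$ consists of a model and a program $p_x$ of degree $r$ for each hypothesis $x$. It \emph{succeeds} if $\Pi$ denotes $\mathsf{true}$ when each $x$ is interpreted by $\sem{p_x}0$. Its \emph{weight} is the total number of monomials in its transitions, including those of the programs nested inside observations.
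\end{defi}

\begin{lem}\label{lem:tests}
A Boolean proof is satisfiable if and only if some test for it succeeds.
\end{lem}

\begin{proof}
A successful test gives a satisfying interpretation by definition. Conversely, fix a model with a satisfying interpretation, and take $r\geq|\sem A|^2$ for all subformulae $A$ of the hypotheses. We show by induction on such an inhabited $A$ that (1) every map $S\to\sem A$ is denoted by a program, and (2) any two elements of $\sem A$ are separated by an observation. Then (1) provides the test.

Only the case $A\to B$ with $A$ inhabited needs comment. For (1), let $f\colon S\to\sem{A\to B}$. Choose $q$ to denote a surjection $S\to\sem B$, and choose $m\leq r$ observations that together separate all elements of $\sem A$. For each $s$ there is then a map $P_s\colon\F^m\to S$ for which the function displayed in Definition~\ref{def:programs} is $f(s)$. Its coordinates are polynomials of degree at most $m\leq r$. For (2), two distinct functions differ at some point. That point is $\sem p0$ for a program $p$, and the two values are separated by some $o$.
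\end{proof}

\subsection{Running a test}

In this subsection and in Section~\ref{sec:compress}, $\Pi$ is a Boolean proof of size $n\geq2$ and depth $h$, whose cuts have order at most $1$. We run a test on $\Pi$ with a call-by-value interpreter.

A \emph{value} is an element of an atom, $\star$, a pair of values, an injection of a value, a \emph{closure} $[\lambda x.t,e]$, or a \emph{probe} $[p,s]$. Here $e$ is an \emph{environment}, assigning values to hypotheses, $p$ is a program for an implication, and $s$ is a state. Each value belongs to a formula $A$ and denotes an element of $\sem A$ in the evident way. The value $\val(p,s)$ is computed like $\sem ps$, except that it stops with a probe on reaching an implication.

The procedure $\run(t,e)$ returns $e(x)$ at an axiom and the closure $[\lambda x.t,e]$ at ${\to}R$. At another right rule it assembles the values of the premises. At ${\wedge}L$ and ${\vee}L$ it takes $e(x)$ apart and continues with the relevant premise. At a cut or at ${\to}L$ it first evaluates $u$ to a value $a$, and then continues with $t$, binding the new hypothesis to $a$ or to $\app(e(x),a)$ respectively. Application is given by
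\begin{align*}
\app([\lambda x.t,e],a)&=\run(t,e[x\mapsto a]),\\
\app([p,s],a)&=\val\big(q,\,P_s(\obs(a,o_1),\dots,\obs(a,o_m))\big),
\end{align*}
where $q$, $P_s$ and the $o_j$ are the constituents of $p$. The procedure $\obs(a,o)$ follows the clauses that define $\sem o$. Its clause for implication is
\[
\obs(a,(p,o))=\obs\big(\app(a,\val(p,0)),\,o\big).
\]

The \emph{run of a test} is $\run(\Pi,e_0)$, where $e_0(x)=\val(p_x,0)$. By induction on the computation, every value computed denotes the element it stands for. In particular the interpreter never reaches $\mathsf{abort}$, nor applies a probe with an uninhabited antecedent. Provided that it terminates, the run returns $\mathsf{true}$ exactly when the test succeeds.

We regard the passage from an inference to its premises as part of one run, so that new runs are started only by applying closures. The \emph{level} of a closure $[\lambda x.t,e]$ is $h(\lambda x.t)+\lev(e)$. The level $\lev$ of any other value, or of an environment, is the largest level of a closure in it, or $0$ if there is none. The level of $\run(t,e)$ is $h(t)+\lev(e)$. A value is \emph{plain} if it contains no closure. An environment is \emph{admissible} if each of its values is plain or belongs to a formula of order at most $1$, and the environments of its closures are admissible. Thus $e_0$ is admissible, and the run of a test has level $h$.

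\begin{lem}\label{lem:shape}
Let $t$ be a subproof of $\Pi$, let $e$ be admissible, and let $\run(t,e)$ have level $N$.
\begin{enumerate}
\item The run terminates. Its result has level at most $N$, and the closures in it have admissible environments.
\item The run visits at most $n$ inferences, and calls $\app$ at most once at each. Such a call is either one run of level below $N$, or a list of observations followed by one transition. Each observation consists of at most $n$ clauses of $\obs$ and at most $n$ consecutive runs of level below $N$. All these runs have admissible environments.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $N$, and then on $t$. Since axioms are atomic, the result of a run is assembled by right rules. So it contains probes only inside the environments of closures. It follows that $\obs$ applies only closures, and it applies them to the plain values $\val(p,0)$. A closure applied by ${\to}L$ is the value of a hypothesis, so its formula has order at most $1$. Its argument then has order $0$, and is plain. Thus closures receive only plain arguments, and applying one of level $M$ starts a run of level $M-1$ in an admissible environment.

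Every closure applied has level at most $N$. Indeed it comes from $e$, from the value of the premise $u$ of ${\to}L$, or from an earlier application in the same observation. The number of clauses in an observation is bounded by the size of its formula.

It remains to check the environments in which premises are evaluated. The value bound by ${\to}L$ is plain if a probe was applied. Otherwise it has order at most $1$ and level at most $\lev(e)$. The value bound by a cut $\lett xu{t'}$ has order at most $1$ and level at most $h(u)+\lev(e)$, and $h(t)=h(u)+h(t')$. The rules ${\wedge}L$ and ${\vee}L$ bind components of values in $e$. In each case the new environment is admissible, and the level of the premise in it is at most $N$.
\end{proof}

A \emph{step} is a visit to an inference or the use of a clause of $\obs$.

\begin{lem}\label{lem:steps}
If every list in a test has length at most $m$, where $m\geq1$, then its run takes fewer than $(3n^2m)^{h+1}$ steps in all.
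\end{lem}

\begin{proof}
Let $T_N$ be the largest number of steps in a run of level at most $N$, including the runs it starts, and let $T_{-1}=0$. By Lemma~\ref{lem:shape}, $T_N\leq n+n\cdot m\cdot n(1+T_{N-1})$. Hence $1+T_N\leq3n^2m\,(1+T_{N-1})$.
\end{proof}

\section{Compressing tests}\label{sec:compress}

The test provided by Lemma~\ref{lem:tests} may have non-elementary degree. We give two transformations that preserve success. The first bounds the weight of a test in terms of its degree, and the second bounds the degree in terms of the length of its run.

\subsection{Polynomials}

Every function $\F^m\to\F$ is given by a unique multilinear polynomial, whose degree is the \emph{degree} of the function. Each transformation rests on one standard fact.

\begin{lem}\label{lem:sparse}
A nonzero function of degree at most $d$ takes the value $1$ at a point with at most $d$ nonzero coordinates.
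\end{lem}

\begin{proof}
Take a monomial of least degree in its polynomial. Set the variables of that monomial to $1$ and all others to $0$.
\end{proof}

\begin{lem}\label{lem:interpolate}
Any function from a nonempty set $U\subseteq\F^m$ to $\F$ agrees on $U$ with a polynomial of degree at most $\log_2|U|$.
\end{lem}

\begin{proof}
By induction on $|U|$. On a singleton the function $f$ is constant. Otherwise some coordinate $z$ splits $U$ into two nonempty parts. Let $U'$ be a part with $|U'|\leq|U|/2$, and let $\ell$ be whichever of $z$ and $1+z$ is $1$ on $U'$. By induction, choose $P$ to agree with $f$ on $U\setminus U'$, and $Q$ to agree with $f+P$ on $U'$. Then $P+\ell Q$ agrees with $f$ on $U$, and has degree at most $\log_2|U|$.
\end{proof}

\subsection{Reducing the weight}

The idea is to give every monomial of a test a coefficient, and to regard the outcome of the run as a polynomial in these coefficients. Its degree does not depend on the number of observations, because a monomial involves at most $r$ of them.

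\begin{lem}\label{lem:weight}
Suppose that a test of degree $r$ succeeds, and let $K=(2n^2r^2)^{h+1}$. Then there is a successful test of degree $r$, of weight at most $K$, whose lists contain at most $rK$ observations altogether.
\end{lem}

\begin{proof}
Introduce a variable $c_\mu$ over $\F$ for each occurrence $\mu$ of a monomial in the given test. For an assignment $c$, let $\Theta_c$ be the test that retains $\mu$ if $c_\mu=1$ and deletes it otherwise. All these tests have the same programs, tables and lists, and differ only in their transitions. We let a probe name its program by position, so that a value makes sense for every $c$.

Consider a computation of the interpreter on fixed inputs, performed in $\Theta_c$. Say that it has \emph{degree at most $d$} if, for every $w$, the function $c\mapsto[\text{its result is }w]$ has degree at most $d$. Suppose that one computation has degree at most $d$, and that for each result $v$ it may produce, its continuation has degree at most $d'$. Then together they have degree at most $d+d'$, since
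\[
[\text{the result is }w]=\sum_v\,[\text{the first gives }v]\cdot[\text{the continuation from $v$ gives }w].
\]
Admissibility and levels are properties of values alone. So the description in Lemma~\ref{lem:shape} applies to the continuation from $v$ for every $c$, whichever assignment gave rise to $v$.

Let $d_N$ be the largest degree of a run of level at most $N$ in an admissible environment, and let $d_{-1}=0$. In such a run only the calls to $\app$ depend on $c$, and there are at most $n$ of them in sequence. Applying a closure has degree at most $d_{N-1}$. In applying a probe, each observation yields a bit $b_j$ of degree at most $nd_{N-1}$. Each coordinate of the new state has the form
\[
\sum_\mu c_\mu\,\mu(b_1,\dots,b_m),
\]
and so has degree at most $1+rnd_{N-1}$. The condition that the new state is a given one is a product of $r$ factors of this degree. Therefore
\[
d_N\leq nr(1+rnd_{N-1}),
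\]
and by induction $d_N\leq(2n^2r^2)^{N+1}$.

The function $c\mapsto[\Theta_c\text{ succeeds}]$ thus has degree at most $K$, and it is $1$ when all $c_\mu$ are $1$. By Lemma~\ref{lem:sparse} some $\Theta_c$ of weight at most $K$ succeeds. Finally, delete from each list the observations that occur in no monomial of the accompanying transitions, and repeat until there are none. This changes no denotation and does not raise the weight. Each monomial mentions at most $r$ observations, so at most $rK$ remain.
\end{proof}

\subsection{Reducing the degree}

\begin{lem}\label{lem:degree}
If a test succeeds and its run takes at most $T$ steps, then a test of degree $r'=\lfloor\log_2T\rfloor+1$ succeeds.
\end{lem}

\begin{proof}
The states occurring in the run are $0$ and the results of at most $T$ evaluations of transitions. As $T+1\leq2^{r'}$, there is an injection $\iota$ of these states into $\F^{r'}$ with $\iota(0)=0$.

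Keep the model and the shape of the test, including all its lists and the tables of its atomic observations. Replace each table $\tau$ on states by a table $\tau'$ with $\tau'(\iota s)=\tau(s)$ for the states $s$ that occur, filling the other entries with existing ones. Next, consider a program for an implication and a state $s$ such that the run evaluates its transition $P_s$. It does so on a set $U$ of at most $T$ points. By Lemma~\ref{lem:interpolate} there are $r'$ polynomials of degree at most $r'$ forming a transition $P'_{\iota s}$ with
\[
P'_{\iota s}(b)=\iota(P_s(b))\qquad\text{for all }b\in U.
\]
Let all other transitions be zero. By induction on the steps, the run of the new test is the run of the old one with every state $s$ replaced by $\iota s$. It therefore returns $\mathsf{true}$.
\end{proof}

\subsection{Small tests}

We now play the two transformations against each other.

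\begin{prop}\label{prop:small}
If $\Pi$ is satisfiable, then there is a successful test for which the sets assigned to the atoms, the length of the test, and the number of steps in its run are all of size $n^{O((h+1)^2)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tests} some test succeeds. Let $r$ be the least degree of such a test, and let $\Theta$ be a test of degree $r$ as in Lemma~\ref{lem:weight}. By Lemma~\ref{lem:steps} its run takes at most
\[
T=(3n^2rK)^{h+1}\leq(2n^2r^2)^{(h+1)(h+3)}
\]
steps. Lemma~\ref{lem:degree} and the minimality of $r$ give
\begin{equation}\label{eq:fixpoint}
r\;\leq\;1+(h+1)(h+3)\log_2(2n^2r^2).
\end{equation}
Since $h\leq n$ and $\log_2r\leq2\sqrt r$, this bounds $r$ by a polynomial in $n$. Substituting that bound in the right-hand side of \eqref{eq:fixpoint} gives $r=O((h+1)^2\log n)$. Hence $2^r$, $K$ and $T$ are all $n^{O((h+1)^2)}$.

The run of $\Theta$ computes at most $n+T$ values $\val(p,s)$, and each reads at most $n$ table entries. Restrict each nonempty atom to the elements so read, together with one more to keep it nonempty. Redirect the other entries of the program tables into this subset, and restrict the atomic observations to it. The same formulae are inhabited and the run is unchanged, so the test still succeeds.

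It remains to bound its length. It has at most $n$ programs for hypotheses and at most $rK$ observations in lists. Each observation has at most $n$ clauses, with at most one program or table per clause. Outside its own lists, each program has at most $n$ constructors. Each constructor carries at most a table with $2^r$ entries or $r2^r$ polynomials, and there are at most $K$ monomials in all. The total is $n^{O((h+1)^2)}$.
\end{proof}

\begin{cor}\label{cor:upper}
For proofs of size at most $n$ and depth at most $h$, with cuts of order at most $1$, inequivalence is decidable in nondeterministic time $n^{O((h+1)^2)}$.
\end{cor}

\begin{proof}
Form the Boolean proof of Lemma~\ref{lem:boolean}. Guess a test within the bounds of Proposition~\ref{prop:small}, and check that it is well formed. Run it for the number of steps allowed there, and accept if it returns $\mathsf{true}$. With values shared by pointers, each step takes time polynomial in these bounds.
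\end{proof}

\section{Cuts of higher order}

In this section we show that each order of cuts beyond the first costs one exponential, and that this cost cannot be avoided.

\subsection{Lowering the order}

Eliminating a cut on a disjunction copies one premise into the branches of the other, so size is too coarse a measure. We use the \emph{work} $W(t)$. It is $1$ plus the sum of the work of the premises, except that at ${\vee}L$ we take their maximum. A proof has depth at most $W(t)$. It also has height at most $W(t)$, and hence at most $2^{W(t)}$ inferences.

Call a proof \emph{direct} if it ends in an axiom or a right rule. From the root of a proof $t$, pass upwards through left rules and cuts, entering both premises of ${\vee}L$ and the last premise of the other rules. This ends at instances of $\mathsf{abort}$ and at direct subproofs $v$, which we call the \emph{tips} of $t$. Given a proof $u_v$ of $C$ for each tip, in the context of that tip, let $t\gg u_v$ be the proof of $C$ obtained by putting $u_v$ in place of each $v$. Then
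\[
W(t\gg u_v)\leq W(t)+\max_vW(u_v).
\]
If each $u_v$ denotes $u$ with $v$ substituted for $x$, then $t\gg u_v$ denotes $\lett xtu$.

\begin{lem}\label{lem:subst}
Let $k,M\geq1$, and let $u$ have cuts of order below $k$. Let $\sigma$ assign direct proofs to some hypotheses of $u$ of order at most $k$. Suppose that these proofs do not use those hypotheses, have cuts of order below $k$, and have work at most $M$. Then the result of substituting $\sigma$ in $u$ is equivalent to a proof $u\sigma$ with cuts of order below $k$ and with $W(u\sigma)\leq M\cdot W(u)$.
\end{lem}

\begin{proof}
By induction on $u$, for all $\sigma$, keeping bound names fresh. If the last inference of $u$ does not act on a hypothesis in the domain of $\sigma$, keep it and apply the induction hypothesis to its premises. Otherwise let it act on $x$. It is not $\mathsf{abort}$, since $\bot$ has no direct proof. If it is an axiom, then so is $\sigma(x)$, which we take as $u\sigma$. The remaining cases are as follows.
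\[
\begin{array}{lll}
u&\sigma(x)&u\sigma\\[3pt]
\lett{\langle y_1,y_2\rangle}x{u'}&\langle t_1,t_2\rangle&t_1\gg\big(t_2\gg u'\sigma[y_1\mapsto v_1,y_2\mapsto v_2]\big)\\[2pt]
\mathsf{case}\;x\;(y.u_1)\;(y.u_2)&\inj i\,t&t\gg u_i\sigma[y\mapsto v]\\[2pt]
\lett y{x\,a}{u'}&\lambda z.t&\lett z{a\sigma}{\big(t\gg u'\sigma[y\mapsto v]\big)}
\end{array}
\]
Here $v_1,v_2,v$ range over the tips of $t_1,t_2,t$. They are subproofs of $\sigma(x)$, so the extended assignments satisfy the assumptions. The one new cut is on the antecedent of a formula of order at most $k$, and has order below $k$. In each case the part outside the recursive calls contributes work at most $W(\sigma(x))\leq M$, which gives the bound. Denotations are preserved, so equivalence follows from Theorem~\ref{thm:scherer}.
\end{proof}

\begin{prop}\label{prop:lower-order}
Fix $k\geq2$ and let $M=\exp_{k-1}(n)$. A proof of size $n$ with cuts of order at most $k$ can be transformed in time $2^{O(M)}$ into an equivalent one of depth at most $M$ with cuts of order at most $1$.
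\end{prop}

\begin{proof}
Remove the cuts of order $k$, starting with the uppermost. A cut $\lett xtu$ whose premises have been treated becomes $t\gg u[x\mapsto v]$, where $u[x\mapsto v]$ is given by Lemma~\ref{lem:subst}. Its work is at most
\[
W(t)+W(t)W(u)\leq2W(t)W(u).
\]
By induction on the proof, this round takes a proof of work $W$ to one of work at most $2^W$. Perform one round for each of the orders $k,k-1,\dots,2$.

Every proof constructed along the way has work at most $M$. So it has depth at most $M$ and at most $2^M$ inferences, and its formulae are subformulae of the original ones. The recursion of Lemma~\ref{lem:subst} takes time polynomial in the sizes of its input and output, which gives the time bound.
\end{proof}

\subsection{Encoding tilings}

For the matching lower bound we use the following problem. An instance consists of a finite set of tiles, horizontal and vertical adjacency relations on it, a distinguished tile, and a number $n$ in unary. The question is whether the torus of side $\exp_k(n)$ can be tiled, with the distinguished tile at the origin. This is $k$-NEXP-hard by the usual encoding of Turing machines \cite[Section~6.1]{BGG}. (The initial segment of tiles prescribed there can be enforced by fresh copies of those tiles, each forcing the next.)

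\begin{lem}\label{lem:tiling}
For each $k\geq2$, satisfiability of Boolean proofs with cuts of order at most $k$ is $k$-NEXP-hard.
\end{lem}

\begin{proof}
Let $L=\exp_{k-1}(n)$, so that the coordinates of a position have $L$ bits. Take hypotheses $\mathit{nil}:X$ and $\mathit{cons}:\two\to X\to X$, and write $a\cdot w$ for $\mathit{cons}\;a\;w$. Take also $\mathit{tile}:X\to\top\vee\dots\vee\top$, with one disjunct for each tile. The \emph{code} of a position is built from $\mathit{nil}$ by the operations $w\mapsto a\cdot b\cdot w$, where $(a,b)$ runs through the bits of its two coordinates, least significant first.

Let $D=X\wedge X\wedge X\wedge\two\wedge\two\wedge\two$. For Booleans $a,b$ define
\[
\mathit{next}_{ab}(w,w',w'',c,d,z)=\big(a\cdot b\cdot w,\ \ (a{\oplus}c)\cdot b\cdot w',\ \ a\cdot(b{\oplus}d)\cdot w'',\ \ a\wedge c,\ \ b\wedge d,\ \ z\wedge\neg a\wedge\neg b\big),
\]
where $\oplus$ is exclusive or. Start from $\mathit{init}=(\mathit{nil},\mathit{nil},\mathit{nil},\mathsf{true},\mathsf{true},\mathsf{true})$ and read the bits of a position $(i,j)$. The components $c$ and $d$ act as carries. At the end $w,w',w''$ are the codes of $(i,j)$, $(i+1,j)$ and $(i,j+1)$ modulo $2^L$, and $z$ says whether $(i,j)$ is the origin.

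Let $E_1=D\to\two$ and $E_{l+1}=E_l\to E_l$, so that $E_l$ has order $l$. Let $\mathit{check}:E_1$ verify by case analysis that the tiles at $w,w',w''$ fit, and that the tile at $w$ is the distinguished one if $z$ holds. Put
\[
f_2=\lambda\kappa.\lambda y.\bigwedge_{a,b}\kappa(\mathit{next}_{ab}\,y)\;:\;E_2,\qquad
f_l=\lambda f.\lambda y.f(f\,y)\;:\;E_l\quad(3\leq l\leq k).
\]
Using cuts on $E_k$, define $g_0=f_k$ and $g_{i+1}=\lambda y.g_i(g_i\,y)$ for $i<n$, so that $g_n$ is the $2^n$-fold iterate of $f_k$. Applying the $m$-fold iterate of $f_l$, for $l\geq3$, to $f_{l-1}$ gives the $2^m$-fold iterate of $f_{l-1}$. Hence
\[
g_n\;f_{k-1}\cdots f_2\;\mathit{check}\;\mathit{init}
\]
applies the $L$-fold iterate of $f_2$ to $\mathit{check}$ and $\mathit{init}$. (For $k=2$ the list $f_{k-1}\cdots f_2$ is empty.) This Boolean proof has polynomial size and cuts of order at most $k$. It denotes the conjunction of $\mathit{check}$ over all positions.

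If it is satisfiable, then the values of $\mathit{tile}$ on the codes form a tiling. Conversely, a tiling gives a satisfying interpretation in which $X$ is the set of bit strings of length at most $2L$.
\end{proof}

\section{LJ proof equivalence is coNEXP-complete}

The two bounds can now be put together.

\begin{thm}\label{thm:main}
LJ proof equivalence is coNEXP-complete. It is coNEXP-hard already for proofs of the sequent \eqref{eq:sequent}, whose only connectives are implication and disjunction.
\end{thm}

\begin{proof}
The depth of a proof is at most its size $n$. So Corollary~\ref{cor:upper} decides inequivalence in nondeterministic time $2^{O(n^2\log n)}$. Hardness is by Lemma~\ref{lem:oracle}.
\end{proof}

\begin{thm}
For each $k\geq1$, equivalence of proofs with cuts of order at most $k$ is co-$k$-NEXP-complete. For each fixed $h\geq0$, equivalence of cut-free proofs of depth at most $h$ is coNP-complete.
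\end{thm}

\begin{proof}
The case $k=1$ is by Corollary~\ref{cor:upper} and Lemma~\ref{lem:oracle}. For $k\geq2$, let $M=\exp_{k-1}(n)$. Proposition~\ref{prop:lower-order} gives proofs of size $2^{O(M)}$ and depth at most $M$, for which Corollary~\ref{cor:upper} takes nondeterministic time $2^{O(M^3)}$. Hardness is by Lemma~\ref{lem:tiling}.

For fixed $h$, the bound of Corollary~\ref{cor:upper} is polynomial. For hardness, encode a formula $\varphi$ without $g$ and $\forall$, taking its variables as further hypotheses and omitting the guards for $\mathit{all}$. The encoding has depth $0$. By the proof of Lemma~\ref{lem:oracle}, it is equivalent to $\no$ exactly when $\varphi$ is unsatisfiable.
\end{proof}

Call a map from cut-free proofs to strings \emph{canonical} if two proofs of a sequent have the same image exactly when they are equivalent. A translation into canonical proof nets is such a map, and so is the passage to a unique normal form.

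\begin{cor}
No canonical map is computable in polynomial time. None is computable in exponential time unless $\mathrm{EXP}=\mathrm{NEXP}$. There is one that is computable in exponential space.
\end{cor}

\begin{proof}
Comparing images would place a coNEXP-hard problem in P or in EXP respectively. The former is impossible, since $\mathrm P\neq\mathrm{EXP}\subseteq\mathrm{coNEXP}$. For the last claim, send a proof to the first equivalent cut-free proof in order of length and then lexicographically. By Theorem~\ref{thm:main} it can be found by exhaustive search in exponential space.
\end{proof}

\begin{rem}
Proposition~\ref{prop:small} makes Theorem~\ref{thm:scherer} quantitative: inequivalent cut-free proofs of size $n$ differ in a model whose atoms have $2^{O(n^2\log n)}$ elements. An exponential bound is needed. The oracle formula
\[
\varphi=\forall y\,\forall x_1\cdots\forall x_l.\ \bigwedge_{i\leq l}\big(g(\underbrace{y,\dots,y}_{i},x_1,\dots,x_l)\leftrightarrow x_i\big)
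\]
is satisfiable, and $\Pi_\varphi$ has size polynomial in $l$. In any model that separates $\Pi_\varphi$ from $\no$, the $2^l$ strings $x_1\cdots x_l$ must be represented by distinct elements of $X$.
\end{rem}

\end{document}
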